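\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\A{{\mathbf A}}
\def\Sy{{\mathbf S}}
\def\RR{\mathfrak{R}}
\def\GG{\mathcal{G}}
\def\HH{\mathcal{H}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\fchar{\mathrm{char}}
\def\Fix{\mathrm{Fix}}
\def\Supp{\mathrm{Supp}}
\def\AGL{\mathrm{AGL}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\PSL{\mathrm{PSL}}
\def\Sp{\mathrm{Sp}}
\def\UU{\mathrm{U}}
\def\M{\mathrm{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Homomorphisms of hyperelliptic jacobians]
{Homomorphisms of hyperelliptic jacobians with arbitrary Galois groups}
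\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Definitions, notations, statements}

Throughout, $K$ is a field of characteristic different from $2$, with algebraic closure $K_a$ and absolute Galois group $\Gal(K)$. For abelian varieties $X$ and $Y$ over $K$, the symbols $\Hom(X,Y)$, $\End(X)$ and $\Aut(X)$ refer to homomorphisms over $K_a$, and $\End^0(X)=\End(X)\otimes\Q$. The groups $\Hom(X,Y)$ and $\Hom(Y,X)$ vanish simultaneously. The kernel of multiplication by $d$ is denoted by $X_d$, and its field of definition by $K(X_d)$. We call $X$ {\sl $K$-simple} if $0$ and $X$ are its only abelian subvarieties defined over $K$. Such a variety may well split over $K_a$.

Let $f(x)\in K[x]$ have degree $n\ge3$ and no multiple roots. We denote by $\RR_f$ its set of roots, by $K(\RR_f)$ its splitting field, and by $\Gal(f)$ and $\Gal(f/F)$ its Galois groups over $K$ and over an overfield $F$. The curve $C_f:y^2=f(x)$ has genus $g=[(n-1)/2]$ and jacobian $J(C_f)$.

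Zarhin proved the following assertion \cite[Th. 1.2]{Z1}.

\begin{thm}\label{old}
Let $f,h\in K[x]$ be separable irreducible polynomials of degrees $n,m\ge3$ with linearly disjoint splitting fields. Suppose that $\Gal(h)\supset\A_m$, that either $\Gal(f)=\Sy_n$ or $\Gal(f)=\A_n$ with $n\ge5$, and that $n\ge9$ if $\fchar(K)>0$. Then $\Hom(J(C_f),J(C_h))=0$.
\end{thm}

His proof rests on the absolute simplicity of the Galois module $J(C_f)_2$. It extends to a list of doubly transitive groups \cite{Z1} and to superelliptic jacobians \cite{Z4}. More recently he showed \cite{Z5,Z6} that if $n=m$ is prime, $f$ is irreducible, $h$ is reducible and the jacobians are isogenous, then they have complex multiplication by $\Q(\zeta_n)$. For composite odd $n=m$, irreducible $f$ and $\Gal(h)$ of order prime to $n$, he deduced from an isogeny that $\End^0(J(C_f))^*$ has an element of prime order dividing $n$ \cite[Th. 1.3]{Z6}.

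Our main result allows {\sl every} transitive group $\Gal(f)$ and {\sl every} polynomial $h$. We keep only the $K$-simplicity of $J(C_f)$, which is automatic in Theorem \ref{old} and cannot be omitted in general.

\begin{thm}[Main Theorem]\label{main}
Let $\fchar(K)=0$. Let $f(x)\in K[x]$ be an irreducible polynomial of degree $n\ge3$ such that $J(C_f)$ is $K$-simple. Let $h(x)\in K[x]$ be any polynomial of degree at least $3$ without multiple roots. Suppose that $\Gal(f/K(\RR_h))$ is not a $2$-group. Then
$$\Hom(J(C_f),J(C_h))=0,\quad \Hom(J(C_h),J(C_f))=0,$$
unless one of the following conditions holds.
\begin{enumerate}
\item[(i)] $n$ is a prime, $\Gal(f)\subset\AGL_1(\F_n)$, and $J(C_f)$ has complex multiplication by $\Q(\zeta_n)$.
\item[(ii)] $n$ is twice a prime power and $\Gal(f/K(\RR_h))$ is solvable. If $n>4$ then $\Gal(f)$ is imprimitive, and if $n>6$ then it has an elementary abelian normal subgroup with exactly two orbits.
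\item[(iii)] $n=12$ and $\Gal(f)$ has a transitive normal subgroup isomorphic to $\A_5$.
\end{enumerate}
\end{thm}

The trivial group counts as a $2$-group. If $n$ is odd, or if $\Gal(f)$ is primitive and $n$ is not a power of $2$, then $\Gal(f)$ has no other normal $2$-subgroup. In these cases the condition on $h$ just says that $f$ does not split over $K(\RR_h)$.

Under linear disjointness we have $\Gal(f/K(\RR_h))=\Gal(f)$. Also, the group $\Gal(f)$ in (iii) is imprimitive, since a point stabilizer in $\A_5$ fixes exactly two roots. This gives the following statement.

\begin{cor}\label{cor}
Let $\fchar(K)=0$, let $f$ be irreducible of degree $n\ge 3$, and let $J(C_f)$ be $K$-simple. Suppose that at least one of the following conditions holds.
\begin{enumerate}
\item[(a)] $n\ne12$, and $n$ is neither a prime nor twice a prime power.
\item[(b)] $n\ne12$ and $\Gal(f)$ is not solvable.
\item[(c)] $n>4$ is composite and $\Gal(f)$ is primitive.
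\end{enumerate}
Then $\Hom(J(C_f),J(C_h))=0$ for every separable $h$ of degree at least $3$ whose splitting field is linearly disjoint from that of $f$.
\end{cor}

Since $K(J(C_h)_2)\subset K(\RR_h)$, Theorem \ref{main} is a special case of the next assertion, which we prove in \S\ref{proofm}.

\begin{thm}\label{mainY}
Let $f\in K[x]$ be separable and irreducible of degree $n\ge3$, and let $J(C_f)$ be $K$-simple. Let $Y$ be an abelian variety over $K$ such that $\Hom(J(C_f),Y)\ne0$ and $\Gal(f/K(Y_2))$ is not a $2$-group.
\begin{enumerate}
\item[(a)] If $\fchar(K)=0$ then one of the conditions {\rm(i)--(iii)} holds, with $K(Y_2)$ in place of $K(\RR_h)$.
\item[(b)] If $\fchar(K)>2$ and $n$ is odd then $J(C_f)$ is of CM type over $K_a$.
\end{enumerate}
\end{thm}

\begin{rem}\label{simple}
A variety $X$ is $K$-simple if the centralizer of $\Gal(K)$ in $\End(X_2)$ is a field, because the ring of $K$-endomorphisms of $X$, taken modulo $2$, embeds into this centralizer. For $X=J(C_f)$ this happens if $X_2$ is a simple Galois module, if $n$ is odd and $\Gal(f)$ is doubly transitive, and if $\Gal(f)$ is $3$-transitive \cite[\S3]{Z3}. Thus in characteristic zero Corollary \ref{cor} contains Theorem \ref{old}, apart from the case of two elliptic curves. For positive characteristic see Remark \ref{charp}.
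\end{rem}

In \S\ref{examples} we show that exceptions do occur when $n$ is a prime, twice a prime, $8$ or $12$. We do not know whether they occur in the other degrees allowed by (ii), or whether $K$-simplicity may be omitted when $\Gal(f)$ is primitive.

The proof runs as follows. A nonzero homomorphism produces a finite normal subgroup of the $2$-adic Galois image of $J(C_f)$, all of whose irreducible constituents have the same multiplicity $\mu$. Counting fixed points on $\RR_f$ gives $\mu\le2$; this step uses the classification of finite simple groups. Torelli's theorem then reduces the problem to subgroups of $\GL_2$.

\section{Homomorphisms of abelian varieties}\label{homs}

In this section $X$ is a $K$-simple abelian variety of dimension $g$ with a polarization over $K$, and $Y$ is an abelian variety over $K$ with $\Hom(X,Y)\neq0$. For a prime $\ell\ne\fchar(K)$ let $\rho_\ell$ be the Galois action on the Tate modules $T_\ell\subset V_\ell$ of $X$. Let $\HH\subset\Gal(K)$ be the kernel of the action on $T_2(Y)$, and put
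$$\GG=\rho_2(\Gal(K)),\qquad \Gamma_Y=\rho_2(\HH).$$
Then $\Gamma_Y$ is normal in $\GG$, and $\Gal(K(Y_2))/\HH$ is a pro-$2$-group. For isogenous $X$ and $Y$, the construction in the next lemma is used in \cite{Z5,Z6}.

\begin{lem}\label{twist}
There are continuous homomorphisms $c:\HH\to\End^0(X)^*$ and $b_\ell:\HH\to\Aut(V_\ell)$ such that $c$ has finite image, $b_\ell(\HH)$ commutes with $\End^0(X)$, $b_2=1$, and
$$\rho_\ell(\sigma)=c(\sigma)b_\ell(\sigma)\quad\text{for all }\sigma\in\HH.$$
In particular, $\Gamma_Y=c(\HH)$ is a finite subgroup of $\End^0(X)^*$. It preserves the Weil pairing on every $V_\ell$.
\end{lem}

\begin{proof}
The sum of the images of all homomorphisms $Y\to X$ is a nonzero abelian subvariety defined over $K$, so it equals $X$. Hence $\End^0(X)$ is the algebra of all $\End^0(Y)$-linear endomorphisms of $\Hom(Y,X)\otimes\Q$.

All endomorphisms of $Y$ are defined over $K(Y_4)$ \cite[Th. 2.4]{Sil}. So $\HH$ acts on $\Hom(Y,X)\otimes\Q$ through a homomorphism $c:\HH\to\End^0(X)^*$, whose image is finite. Put $b_\ell=c^{-1}\rho_\ell$. Then
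$$b_\ell(\sigma)(u(y))=u(\sigma y)\quad\text{for all }u\in\Hom(Y,X),\ y\in V_\ell(Y).$$
The vectors $u(y)$ span $V_\ell$, which gives the properties of $b_\ell$.

Finally, $\HH$ fixes all roots of unity of $2$-power order. So each $\gamma\in\Gamma_Y$ preserves the pairing on $V_2$. This means that the Rosati involution sends $\gamma$ to $\gamma^{-1}$, which does not depend on $\ell$.
\end{proof}

\begin{defn}
A subgroup $\Gamma\subset\Gamma_Y$ is {\sl admissible} if it is nontrivial and normal in $\GG$.
\end{defn}

Let $\chi$ be the character of $\Gamma_Y$ on $V_\ell$. It is rational and independent of $\ell$ \cite[\S19]{Mum}.

\begin{lem}\label{homog}
Let $\Gamma$ be admissible. Then $\chi|_\Gamma$ is $\mu$ times the sum of the $t$ distinct conjugates of one nontrivial irreducible character $\psi$ under $\GG\times\Gal(\bar\Q/\Q)$. In particular,
$$2g=\mu\, t\,\psi(1),$$
and $\mu$ divides all the values of $\chi$ on $\Gamma$. If $\mu=1$ then $X$ is of CM type. If $\fchar(K)=0$ then $\psi(1)$ divides $g$, and $\mu$ is even when $\psi$ is real-valued.
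\end{lem}

\begin{proof}
Conjugation by $\GG$ is the Galois action on $\End^0(X)$. So an orbit of constituents of $\chi|_\Gamma$ gives a nonzero idempotent of $\End^0(X)$ defined over $K$. By $K$-simplicity there is only one orbit. The multiplicities are equal because $\chi$ is invariant.

If $\mu=1$ then the algebra $\Q[\Gamma]\subset\End^0(X)$ has a commutative semisimple subalgebra of dimension $t\psi(1)=2g$. In characteristic zero the Hodge decomposition gives $\chi=\theta+\bar\theta$ for some character $\theta$. So $\mu$ is even if $\psi$ is real-valued, and $t$ is even otherwise.
\end{proof}

We keep the notation $\mu=\mu(\Gamma)$, $t$, $\psi$. If $B\subset\Gamma$ are both admissible then $\mu(\Gamma)$ divides $\mu(B)$.

\section{Proof of Main Theorem}\label{proofm}

From now until \S\ref{examples} we keep the assumptions of Theorem \ref{mainY} and put $X=J(C_f)$, $G=\Gal(f)$. We assume that $\fchar(K)=0$ or $n$ is odd. If $n=4$ then (ii) holds, so we also assume that $n\ne4$.

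Let $\Omega$ be the set of the $2g+2$ branch points of $C_f$. It is $\RR_f$ if $n$ is even and $\RR_f\cup\{\infty\}$ if $n$ is odd. The Galois module $Q=X_2=T_2/2T_2$ is the space $Q(\Omega)$ of subsets of $\Omega$ of even cardinality, taken modulo complements, and the Weil pairing is $\langle v,w\rangle=|v\cap w|\bmod2$. The group $G$ acts faithfully on $Q$, so there is a surjection $\GG\to G$ whose kernel is a pro-$2$-group. We let $\GG$ act on $\Omega$ through $G$. Computing the Brauer character of $Q$, we get
\begin{equation}\label{trace}
\chi(\gamma)=|\Fix_\Omega(\gamma)|-2\quad\text{for }\gamma\in\Gamma_Y\text{ of odd order.}
\end{equation}
If a subgroup of $G$ fixes two points $\alpha,\beta\in\Omega$ then, as a module over this subgroup,
\begin{equation}\label{two}
Q\cong\F_2^{\Omega\smallsetminus\{\alpha,\beta\}}.
\end{equation}

The image of $\Gamma_Y$ in $G$ is a normal subgroup of $2$-power index in $\Gal(f/K(Y_2))$. So $\Gamma_Y$ is not a $2$-group. Call $\Gamma$ {\sl minimal} if it is minimal among the admissible groups that are not $2$-groups. For minimal $\Gamma$ we use the following notation:
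\begin{itemize}
\item $P$ is the largest normal $2$-subgroup of $\Gamma$;
\item $H$ and $E$ are the images of $\Gamma$ and $P$ in $G$;
\item $\epsilon$ is the common length of the $E$-orbits on $\RR_f$.
\end{itemize}
The number $\epsilon$ is a power of $2$ dividing $n$. By minimality, $\Gamma$ is generated by elements of odd order and $\Gamma/P$ is a minimal normal subgroup of $\GG/P$. Hence either $\Gamma/P$ is an elementary abelian $p$-group with $p$ odd, or $\Gamma$ is perfect and $\Gamma/P\cong L^k$ for a nonabelian simple group $L$.

We will deduce Theorem \ref{mainY} from five auxiliary statements. In the first four, $\Gamma$ is minimal.

\begin{prop}\label{big}
If $\epsilon\ge4$ then $P$ contains an admissible elementary abelian subgroup $B$ with $\mu(B)=2$ that has exactly two orbits on $\RR_f$.
\end{prop}

\begin{prop}\label{abelian}
Suppose that $\epsilon\le2$ and $\Gamma/P$ is abelian.
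\begin{enumerate}
\item[(a)] If $n$ is odd then $X$ is of CM type, and in characteristic zero condition {\rm(i)} holds.
\item[(b)] If $n$ is even then either $n=6$ and $G$ is imprimitive, or $\Gamma$ is elementary abelian, has exactly two orbits on $\RR_f$, and $\mu(\Gamma)\le2$.
\end{enumerate}
\end{prop}

\begin{prop}\label{mult}
Suppose that $\epsilon\le2$ and $\Gamma$ is perfect. Then $\mu(\Gamma)\le2$, and $\mu(\Gamma)=1$ if $n$ is odd.
\end{prop}

\begin{prop}\label{ico}
If $\fchar(K)=0$, $\epsilon\le2$ and $\Gamma$ is perfect then condition {\rm(iii)} holds.
\end{prop}

\begin{prop}\label{torelli}
Let $\fchar(K)=0$ and let $\Gamma$ be any perfect admissible group with $\mu(\Gamma)\le2$. Suppose that {\rm(iii)} does not hold. Then:
\begin{enumerate}
\item[(a)] $\Gamma\cap\Aut(X)$ is solvable, $\mu(\Gamma)=2$, and $\psi$ is not quaternionic;
\item[(b)] every nonabelian composition factor of $\Gamma$ is $\PSL_2(q)$ for some odd $q\ge5$;
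\item[(c)] if $\Gamma$ acts nontrivially on one of its abelian chief factors, then this factor has odd order, $\Gamma$ acts on it through a group $\PSL_2(q)$ with odd $q\ge5$, and each element of $\Gamma$ has a nonzero fixed vector in it.
\end{enumerate}
\end{prop}

Propositions \ref{big} and \ref{abelian} are proved in \S\ref{solv}, Proposition \ref{mult} in \S\ref{fixed}, and Propositions \ref{torelli} and \ref{ico} in \S\ref{tor}.

\begin{proof}[Proof of Theorem \ref{mainY}]
Choose a minimal $\Gamma$. If $n$ is odd then $\epsilon=1$, and $X$ is of CM type by Propositions \ref{abelian}, \ref{mult} and Lemma \ref{homog}. This proves (b).

Let $\fchar(K)=0$, and suppose that (i) and (iii) fail. An imprimitive group of degree $6$ is solvable and satisfies (ii), so we exclude this case as well. By Propositions \ref{big}, \ref{abelian} and \ref{ico}, every minimal group then contains an admissible elementary abelian subgroup $B$ with $\mu(B)\le2$ and with two orbits on $\RR_f$. These orbits have the same prime power length. So all of (ii) follows once we know that $\Gamma_Y$ is solvable.

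Suppose that it is not. The last term $\Gamma^*$ of its derived series is perfect and admissible. Choose $\Gamma$, and hence $B$, inside $\Gamma^*$. Then $\mu(\Gamma^*)$ divides $\mu(B)$, so both equal $2$ by Proposition \ref{torelli}(a). An abelian permutation group with two orbits has solvable centralizer in the symmetric group. Hence $\Gamma^*$ acts nontrivially on $B$. Being perfect, it acts nontrivially on a chief factor inside $B$. By Proposition \ref{torelli}(c), $B$ is a $p$-group with $p$ odd.

Since $\mu(B)=2$, formula \eqref{trace} shows that both orbits of $B$ have the same stabilizer, which is therefore trivial. So all nontrivial characters of $B$ occur in $\chi$. By Lemma \ref{homog}, $\GG$ is transitive on the lines of the $\F_p$-space $\hat B$ of characters. Thus every nonzero vector of $\hat B$ generates a simple $\Gamma^*$-module, and so $\hat B$ is a sum of isomorphic simple modules.

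By Proposition \ref{torelli}(c), $\Gamma^*$ acts on $\hat B$ through a group $\PSL_2(q)$, each element of which fixes a nonzero vector. The stabilizers of nonzero vectors are mutually isomorphic proper subgroups. So a proper subgroup of $\PSL_2(q)$ has elements of all the orders that occur in $\PSL_2(q)$. This contradicts Dickson's list of subgroups \cite[II.8.27]{Hup}.
\end{proof}

\begin{rem}\label{charp}
Suppose that $\Gal(f)\supset\A_n$ with $n\ge5$, and that $n\ge7$ if $\fchar(K)=3$. Then $\End(J(C_f))=\Z$ \cite{Z2}. If $\Hom(J(C_f),Y)\ne0$ then $\Gamma_Y\subset\{\pm1\}$ by Lemma \ref{twist}. So $\Gal(f/K(Y_2))$ is a normal $2$-subgroup of $\Gal(f)$, hence trivial. Thus, for either parity of $n$, the positive characteristic part of Theorem \ref{old} holds for every $h$ such that $f$ does not split over $K(\RR_h)$.
\end{rem}

\section{Involutions and points of order 2}\label{solv}

For a permutation $\sigma$ of $\Omega$ with $\sigma^2=1$, let $\Supp(\sigma)\in Q$ be the set of points that it moves. We say that $\sigma$ is {\sl free} on an invariant subspace $W\subset Q$ if $\sigma-1$ has rank $\frac12\dim W$ on $W$.

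\begin{lem}\label{inv}
Let $\gamma\in\Gamma_Y$ have image $\sigma\in G$ with $\sigma^2=1$. Let $T'$ be a $\gamma$-stable direct summand of $T_2$, and put $W=T'/2T'$.
\begin{enumerate}
\item[(a)] If $\gamma^2=1$ on $T'$ then $\Supp(\sigma)$ is orthogonal to $W$. In particular, if $\gamma^2=1$ and $\sigma\ne1$ then $\sigma$ has no fixed points on $\Omega$.
\item[(b)] If $\gamma^2=-1$ on $T'$ then $\sigma$ is free on $W$.
\item[(c)] If $4\mid n$, $\gamma^2=1$ and $\sigma\ne1$, then $\sigma-1$ has rank $g-1$ on $Q$ and $\chi(\gamma)=\pm2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $x\in T'$ we have $\langle x,\gamma x\rangle=\langle\gamma x,x\rangle$, so $\langle x,\gamma x\rangle=0$. It remains to notice that $\langle v,\sigma v\rangle=\langle v,\Supp(\sigma)\rangle$ for all $v\in Q$.

(b) The lattice $T'$ is a free module over $\Z_2[\sqrt{-1}]$.

(c) By (a), $\sigma-1$ has rank $g+1$ on all subsets of $\Omega$ and rank $g$ on even subsets. It sends a transversal of the $\sigma$-orbits, which has even cardinality $g+1$, to $\Omega$. So its rank on $Q$ is $g-1$. Hence the $\Z_2[\gamma]$-lattice $T_2$ is a sum of $g-1$ regular lattices and two lattices of rank one. The eigenspaces of $\gamma$ are symplectic and $g-1$ is even. So $\gamma$ acts on the last two lattices by the same sign.
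\end{proof}

Let $\Gamma$ be minimal, and let $N\subset P$ be the kernel of $\Gamma\to G$. Each $\nu\in N$ has finite order and is congruent to $1$ modulo $2$. Hence $\nu^2=1$, and $(1+\nu)/2$ preserves $T_2$. This gives orthogonal decompositions
$$T_2=\bigoplus_{\delta\in\Delta}T_\delta,\qquad Q=\bigoplus_{\delta\in\Delta}W_\delta,\qquad W_\delta=T_\delta/2T_\delta,$$
where $\Delta$ is the set of characters of $N$ that occur in $V_2$. By Lemma \ref{homog}, $\GG$ is transitive on $\Delta$. In particular, $|\Delta|$ divides $g$.

\begin{rem}\label{Pab}
If $4\mid n$ then $P$ is abelian of exponent at most $4$. Indeed, let $P\neq1$ and apply Lemma \ref{homog} to $P$. The degree of a constituent divides the odd number $g$, so it equals $1$. A linear character of order $2^e$ has $2^{e-1}$ Galois conjugates, and this number divides $2g$.
\end{rem}

\begin{proof}[Proof of Proposition \ref{big}]
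Here $4\mid n$, so Remark \ref{Pab} applies. Let $B=\{\gamma\in P\mid\gamma^2=1\}$. It contains $N$.

First, we show that $B\ne N$. Suppose that $B=N$. Then $E$ is elementary abelian and $P$ has an element of order $4$. By transitivity, for each $\delta$ some $\gamma\in P$ satisfies $\gamma^2=-1$ on $T_\delta$, and its image in $E$ is free on $W_\delta$.

Let $I$ be the augmentation ideal of $\bar\F_2[E]$. Each $u\in I$ has square zero. Call $u$ {\sl exact} on a module if its kernel and image coincide. This is a Zariski open condition on $u$. It is nonempty for each $W_\delta\otimes\bar\F_2$ and for the permutation module of each $E$-orbit. Hence some $u\in I$ is exact on both $Q\otimes\bar\F_2$ and $\bar\F_2^\Omega$.

The kernel of $u$ on $\bar\F_2^\Omega$ lies in the hyperplane $Z$ of functions with sum zero, so $\dim uZ=g$. The permutation module of an orbit $O$ is a local quotient ring of $\bar\F_2[E]$. The image of $uI$ in it is an ideal of dimension $|O|/2-1>0$. So it contains the socle, which is spanned by the characteristic function of $O$. Therefore $uZ$ contains the constants, and $u$ has rank $g-1$ on $Q\otimes\bar\F_2$. This contradicts exactness.

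Now take $\gamma\in B\smallsetminus N$, with image $\sigma$. The rank of $T_\delta$ is twice an odd number, and both eigenspaces of $\gamma$ in it have even rank. So their ranks differ, and $\sigma$ is not free on $W_\delta$. By Lemma \ref{inv}(c), $|\Delta|=1$, that is, $N\subset\{\pm1\}$.

Thus $\chi=\pm2g$ on $N$ and $\chi=\pm2$ on $B\smallsetminus N$. Lemma \ref{homog} gives $\mu(B)=2$, so $\chi|_B$ is twice a sum of $g$ distinct linear characters. Put $r=|B/N|$. Then
$$4g=\langle\chi,\chi\rangle_B=\frac{4g^2+4(r-1)}{r}.$$
As $g>1$, we get $r=g+1=n/2$. By Lemma \ref{inv}(a), $B/N$ acts semiregularly, so it has two orbits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{abelian}]
Let $\Gamma/P$ be a $p$-group. Since $\epsilon\le2$, elements of order $p$ act nontrivially on $\RR_f/E$. The orbits of the normal subgroup $H/E$ on this set have equal length, so $p\mid n$. Hence $p\nmid2g$ and $p\nmid\psi(1)$. Therefore $\psi|_P$ is irreducible \cite[Cor. 11.29]{Isa}.

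{\sl Case 1: $\epsilon=1$ or $4\mid n$.} Then $P$ is abelian, so $\psi$ is linear and $\Gamma$ is abelian. Being generated by elements of odd order, $\Gamma$ is an elementary abelian $p$-group. It has no invariants in $V_2$, so by \eqref{trace} it has exactly two orbits on $\Omega$ and $\mu\le2$. If $n$ is even, we are done.

Let $n$ be odd. Then $H\cong\Gamma$ is regular on $\RR_f$, $n=p^d$ and $\mu=1$. So $X$ is of CM type, and
$$\Q[\Gamma]\cong\Q(\zeta_p)^s,\qquad s=\frac{p^d-1}{p-1}.$$
By Lemma \ref{homog}, $G$ is transitive on the $s$ hyperplanes of $H$. So $H$ is a minimal normal subgroup of $G$, and it is its own centralizer. It remains to prove that $d=1$ if $\fchar(K)=0$. Suppose that $d\ge2$, and put $K'=K(\zeta_p)$.

The center of $\End^0(X)$ is a product of subfields of $\Q(\zeta_p)$, one for each isogeny class of simple factors of $X$. Its action on the Lie algebra equips these fields with primitive, pairwise non-isomorphic CM types \cite[Ch. II]{Shi}. The eigenvalues of this action lie in $K'$, so $\Gal(K')$ respects these types. A primitive CM type has no nontrivial automorphisms. Hence $\Gal(K')$ acts trivially on the center.

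By the Skolem--Noether theorem, each $\sigma\in\Gal(K')$ acts on $\End^0(X)$ as conjugation by some $a_\sigma\in\End^0(X)^*$. The operator $a_\sigma^{-1}\rho_\ell(\sigma)$ commutes with $\End^0(X)$. So it lies in $\Q_\ell[\Gamma]$, and hence in the center of $\End^0(X)\otimes\Q_\ell$. Therefore
$$[\rho_\ell(\sigma),\rho_\ell(\tau)]=[a_\sigma,a_\tau]\quad\text{for all }\ell\text{ and all }\sigma,\tau\in\Gal(K').$$
This element of $\End^0(X)$ preserves all Tate modules and Weil pairings, so it is an automorphism of the polarized jacobian. By Torelli's theorem \cite[Th. 12.1]{Mil} it comes from an automorphism of $C_f$.

Thus the commutator subgroup of $G_1=\Gal(f/K')$ acts on $\Omega$ by fractional-linear transformations fixing $\infty$, and so it is cyclic. The index $(G:G_1)$ divides $p-1$, while $(G:H)\ge s>p$. So $G_1$ properly contains $H$, and then $[G_1,H]=H$. Hence $H$ is cyclic, which is a contradiction.

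{\sl Case 2: $\epsilon=2$ and $n\equiv2\pmod4$.} Here $G$ is imprimitive, and we prove that $n=6$. The group $E$ is elementary abelian, and $(e-1)(e'-1)Q=0$ for all $e,e'\in E$. So the $E$-orbits on $\Delta$ have length at most $2$. The length of the $H$-orbits on $\Delta$ divides $g$ and is prime to $p$, so they are $E$-orbits. Since $H$ is generated by elements of odd order, it acts trivially on $\Delta$. Thus $N$ is central in $\Gamma$, and for $\gamma\in P$ with image $e$ we have
$$\delta(\gamma^2)=(-1)^{\kappa_\delta(e)},$$
where $\kappa_\delta$ is a quadratic form on $E$.

Let $A$ be a Sylow $p$-subgroup of $H$. Then $E=[E,A]$, so a simple $A$-submodule $E_0\subset E$ has order at least $4$. The map $\Supp:E_0\to Q$ is $A$-linear and nonzero. Choose $\delta$ such that its $W_\delta$-component is nonzero, and hence injective. By Lemma \ref{inv}(a), $\kappa_\delta$ is anisotropic on $E_0$. Therefore $|E_0|=4$, and by Lemma \ref{inv}(b) all three involutions of $E_0$ are free on $W_\delta$.

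Each $E_0$-orbit $O$ has length at most $2$. So the indecomposable module $\F_2^O$ is not a summand of $W_\delta$. By \eqref{two} and the Krull--Schmidt theorem, $E_0$ has no fixed points. Since $A$ permutes the three involutions cyclically, $\Omega$ consists of $r$ copies of the $E_0$-set $\Omega_0$ formed by the three different orbits of length $2$. The number $r=n/6$ is odd, so
$$Q\cong Q(\Omega_0)\oplus(\F_2^{\Omega_0})^{r-1}$$
as an $E_0$-module. Hence $\dim W_\delta\le\dim Q(\Omega_0)=4$, and the same bound holds for all elements of $\Delta$. If $r>1$ then some $W_{\delta'}$ has a summand $\F_2^O$. Being $A$-invariant, it has summands of all three types, so its dimension is at least $6$. This contradiction shows that $r=1$.
\end{proof}

\section{Fixed points of elements of odd order}\label{fixed}

Call a subgroup $U$ of a finite nonabelian simple group $L$ {\sl covering} if every element of odd order of $L$ is $\Aut(L)$-conjugate to an element of $U$. The following lemma belongs to the circle of ideas of \cite{FKS}. Burness and Giudici \cite{BG} classified the subgroups that meet all $\Aut(L)$-classes of odd {\sl prime} order, and the lemma may also be extracted from their result. We prove it at the end of this section. Numerical data on individual groups may be found in \cite{Atlas}.

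\begin{lem}\label{cover}
If $U$ is a proper covering subgroup of $L$ then either $L=\PSL_2(p)$, where $p\ge7$ is a Mersenne prime and $U$ is a Borel subgroup, or $(L,U)$ is one of the pairs
\begin{gather*}
(\A_6,\A_5),\quad(\M_{11},\PSL_2(11)),\quad({}^2F_4(2)',\PSL_2(25)),\\
(\Omega_8^+(2),\Sp_6(2)),\quad(\Omega_8^+(2),\A_9).
\end{gather*}
In all these cases the index $(L:U)$ is even.
\end{lem}

\begin{proof}[Proof of Proposition \ref{mult}]
The group $S=\Gamma/P=L^k$ acts on $\RR_f/E$; let $\pi$ be the permutation character. Since $\epsilon\le2$, an element $\gamma\in\Gamma$ of odd order fixes exactly $\epsilon\pi(\gamma)$ roots. In particular, the stabilizer $S_\alpha$ of a point $\alpha\in\RR_f/E$ is a proper subgroup. Its index divides $n$. Let $U_1,\dots,U_k\subset L$ be its projections. Since $G$ is transitive, the projections of any other stabilizer are the same up to order and up to $\Aut(L)$.

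Suppose that some $U_i$ is not covering, and let $x$ be an element of odd order with no $\Aut(L)$-conjugate in $U_i$. Then $(x,\dots,x)$ has no fixed points. Lift it to $\gamma\in\Gamma$ of odd order. By \eqref{trace}, $\chi(\gamma)=-1$ if $n$ is odd and $\chi(\gamma)=-2$ if $n$ is even. As $\mu$ divides $\chi(\gamma)$, we are done.

So we may assume that all $U_i$ are covering. Recall that a subdirect product of nonabelian simple groups is a product of diagonal subgroups. If it is proper, its index is divisible by the order of one of the factors. Together with Lemma \ref{cover}, this shows that $n$ is even, so $\fchar(K)=0$. Now $\psi(1)>1$ divides both $|\Gamma|$ and $g=n/2-1$. Hence
\begin{equation}\label{prime}
\text{some prime divisor of }|L|\text{ does not divide }n/2.
\end{equation}

We claim that $S_\alpha$ contains $\prod[U_i,U_i]$. Those $U_i$ that are not Borel subgroups are simple, have order divisible by $4$, and have the same prime divisors as $L$. By \eqref{prime}, $S_\alpha$ maps onto their product. By Goursat's lemma, $S_\alpha$ is the direct product of these groups and of a subdirect product $D$ of $j\ge0$ Borel subgroups of $\PSL_2(p)$.

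Suppose that $D$ does not contain the normal subgroup $\F_p^j$. Then $D\cap\F_p^j$ is a proper $D$-submodule with nonzero projections. So two of the $j$ characters by which $D$ acts on the coordinates coincide. Hence the index of $S_\alpha$ is divisible by $p$ and $(p-1)/2$, as well as by $p+1\ge8$. This contradicts \eqref{prime} and proves the claim.

Since $S_\alpha\ne S$, some $U=U_i$ is proper. By the claim, $\pi$ is a sum of outer tensor products of characters of $L$, and each product has a factor $\mathrm{Ind}_{U'}^L\eta$ with $U'$ conjugate to $U$ under $\Aut(L)$ and $\eta$ linear. We now give an additive function $\lambda$ on the $2$-modular Brauer characters of $L$, with values in algebraic integers, that vanishes on all such factors and equals $1$ on the trivial character.

\begin{itemize}
\item Let $L=\A_6$, $\M_{11}$ or $\PSL_2(p)$, and let $R\subset L$ have order $5$, $11$ or $p$ respectively. The restriction of $\mathrm{Ind}_{U'}^L\eta$ to $R$ is the sum of the trivial and regular characters. Put $\lambda(\phi)=\langle\phi|_R,1-2\xi\rangle$, where $\xi$ is a nontrivial linear character of $R$.
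\item Let $L={}^2F_4(2)'$. Elements $x$ and $y$ of orders $13$ and $5$ fix $3$ and $4$ points of $L/U'$. Put $\lambda(\phi)=4\phi(x)-3\phi(y)$.
\item Let $L=\Omega_8^+(2)$. Let $x$ have order $7$, and let $y$ be an element of order $3$ with centralizer of order $1944$. Both classes are $\Aut(L)$-invariant. The numbers of fixed points of $1,y,x$ on $L/U'$ are $a,b,1$, where $(a,b)=(120,3)$ for $\Sp_6(2)$ and $(a,b)=(960,24)$ for $\A_9$. In both cases $a-1$ and $b-1$ are coprime. So a suitable integer combination of $a\phi(x)-\phi(1)$ and $b\phi(x)-\phi(y)$ serves as $\lambda(\phi)$.
\end{itemize}

The irreducible Brauer characters of $\Gamma$ are the outer tensor products of those of $L$. Apply $\lambda^{\otimes k}$ to the Brauer character $\epsilon\pi-2$ of $Q$. The result is $-2$. By Lemma \ref{homog}, it is $\mu$ times an algebraic integer. So $\mu\le2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cover}]
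Let $M\supset U$ be a maximal subgroup of $L$. It is covering, so every odd prime divisor of $|L|$ divides $|M|$.

Suppose that $|M|$ is even. The pairs for which $|L|$ and $|M|$ have the same prime divisors were determined in \cite[Cor. 5]{LPS}; for maximal $M$ they are tabulated in \cite[Table 2]{BC}. Up to automorphisms, they are the five pairs displayed in the lemma and those below. For each of the latter we give an element of odd order with no $\Aut(L)$-conjugate in $M$. In (2)--(4), $m$ is even.

\begin{enumerate}
\item $L=\A_r$, $r\ne6$, and $M$ is intransitive. Take an $r$-cycle if $r$ is odd, and one of the cycle types $(1,r-1)$, $(3,r-3)$ if $r$ is even.
\item $L=\Sp_{2m}(q)$, $q$ is even, and $M=\mathrm{O}^-_{2m}(q)$. If $m\ge4$, take a Singer cycle of $\GL_m(q)$. It preserves only one quadratic form with the given polarization, and that form is split. If $m=2$, take an element with centralizer of order $(q+1)^2$. Every element of odd order in $M\cong\SL_2(q^2).2$ lies in a cyclic group of order $q^2\pm1$.
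\item $L=\Omega_{2m+1}(q)$ or $\mathrm{P}\Omega^+_{2m}(q)$, $q$ is odd, and $M$ stabilizes a nonsingular line. Take a unipotent element of Jordan type $(2m+1)$ or $(2m-3,3)$ respectively. All its fixed vectors are singular. The type $(5,3)$ is subregular, so triality preserves it.
\item $L=\Omega^+_{2m}(q)$, $q$ is even, $(m,q)\ne(4,2)$, and $M=\Sp_{2m-2}(q)$ stabilizes a nonsingular line. Take a Singer cycle of $\GL_m(q)$, which fixes no line. If $m=4$, then $M$ has no element of order $q^4-1$ at all.
\item An element of order $9$ serves for the pairs $(\UU_4(2),2^4{:}\A_5)$, $(\UU_4(2),\Sy_6)$, $(\UU_4(3),\PSL_3(4))$, $(\UU_4(3),\A_7)$, $(\UU_5(2),\PSL_2(11))$, $(\UU_6(2),\M_{22})$, $(\Sp_6(2),\Sy_8)$, $(\Omega_8^+(2),2^6{:}\A_8)$, $(G_2(3),\PSL_2(13))$, $(\mathrm{McL},\M_{22})$, $(\mathrm{Co}_2,\M_{23})$, $(\mathrm{Co}_3,\M_{23})$.
\item Elements of orders $63$, $25$, $21$, $15$ serve, respectively, for the pairs $(\PSL_6(2),2^5{:}\PSL_5(2))$, $(\mathrm{PSp}_4(7),\A_7)$, $(\M_{24},\M_{23})$, $(\mathrm{HS},\M_{22})$.
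\item For $(\UU_3(3),\PSL_2(7))$, $(\M_{12},\M_{11})$ and $(\M_{12},\PSL_2(11))$, the group $M$ has one class of elements of order $3$, while $L$ has two with different centralizer orders. The same argument with order $5$ applies to $(\UU_3(5),\A_7)$.
\end{enumerate}

So $(L,M)$ is one of the five displayed pairs. The order of $U$ is divisible by all odd primes dividing $|M|$, and if $L=\Omega_8^+(2)$ then $U$ has an element of order $9$. No maximal subgroup of $M$ has these properties, so $U=M$.

Suppose that $|M|$ is odd. By \cite[Th. 2]{LS}, only the following cases can occur.
\begin{itemize}
\item $L=\A_r$ with $r>5$ prime and $M\subset\AGL_1(\F_r)$. Then $M$ contains no $3$-cycle.
\item $L$ is $\M_{23}$, the Thompson group, the Baby Monster or the Monster, and $M$ is one of $23{:}11$, $31{:}15$, $47{:}23$, $59{:}29$, $71{:}35$. Then $21$ divides $|L|$ but not $|M|$.
\item $L=\PSL_d(q)$ or $\UU_d(q)$ with $d$ an odd prime, and $M$ is the normalizer of a Singer torus. The only odd prime that can divide both $|M|$ and $q(q^2-1)$ is $d$. So $d=3$ and $q\le3$. For $q=3$, $M$ has one class of subgroups of order $3$, while $L$ has both transvections and regular unipotent elements. For $q=2$ we get $L\cong\PSL_2(7)$, which belongs to the next case.
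\item $L=\PSL_2(q)$ with $q\equiv3\pmod4$, and $M$ is a Borel subgroup. Then $q+1$ is a power of $2$, so $q$ is a Mersenne prime. Since $U$ has elements of orders $q$ and $(q-1)/2$, it equals $M$.\qedhere
\end{itemize}
\end{proof}

\section{Automorphisms of jacobians and the groups $\PSL_2(q)$}\label{tor}

In this section $\fchar(K)=0$. For an admissible group $\Gamma$ we put $\HH_\Gamma=c^{-1}(\Gamma)$ and $\Gamma_0=\Gamma\cap\Aut(X)$. The group $\Gamma_0$ is normal in $\GG$.

\begin{proof}[Proof of Proposition \ref{torelli}]
Since $G$ is not solvable, $g\ge2$. By Torelli's theorem, $\Gamma_0$ comes from automorphisms of $C_f$. So, modulo $\pm1$, it acts on $\Omega$ as a finite subgroup of $\PGL_2(K_a)$.

Suppose that $\Gamma_0$ is not solvable. Then this subgroup is icosahedral, and $\Gamma_1=[\Gamma_0,\Gamma_0]$ is an admissible group isomorphic to $\A_5$ or $\SL_2(5)$. Its orbits on the projective line have lengths $12$, $20$, $30$ and $60$. So $n$ is even and all its orbits on $\Omega$ have the same length. Hence an element of order $3$ or $5$ has no fixed points on $\Omega$, and $\mu(\Gamma_1)\le2$. The sum of the conjugates of an irreducible character of $\SL_2(5)$ has degree at most $6$. Thus $2g\le12$, which gives (iii). This was excluded, so $\Gamma_0$ is solvable.

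If $\sigma\in\HH_\Gamma$ and $b_\ell(\sigma)=1$ for all odd $\ell$, then $c(\sigma)$ preserves every $T_\ell$, so it lies in $\Gamma_0$. Therefore
\begin{equation}\label{section}
\Gamma/\Gamma_0\text{ is a continuous quotient of a closed subgroup of }\prod_{\ell\ne2}b_\ell(\HH_\Gamma).
\end{equation}
The compact group $b_\ell(\HH_\Gamma)$ consists of symplectic similitudes commuting with $\Gamma$. After a finite extension of scalars it acts faithfully on the sum of the $t$ multiplicity spaces, each of dimension $\mu$. If $\mu=1$, it is abelian. If $\mu=2$ and $\psi$ is quaternionic, it acts on each of these planes by orthogonal similitudes, so it is metabelian. In both cases \eqref{section} makes $\Gamma$ solvable, which is false. This proves (a).

The group $\Gamma_0$ has a characteristic series whose factors are cyclic or of order $4$, and the perfect group $\Gamma$ acts trivially on them. So it suffices to prove (b) and (c) for $\Gamma/\Gamma_0$. By \eqref{section}, this is a quotient of a perfect subgroup of a finite product of groups $\GL_2(R)$. Here each $R$ is a finite quotient of the ring of integers of a local field, with residue field $F$ of odd characteristic. By the Jordan--H\"older theorem, it suffices to treat a perfect subgroup of one $\GL_2(R)$.

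By Dickson's theorem, its image in $\GL_2(F)$ is either trivial or isomorphic to $\SL_2(q)$ with odd $q\ge5$. The kernel of reduction is filtered by submodules of $F\oplus\mathfrak{sl}_2(F)$. If the image is nontrivial then $\mathfrak{sl}_2(F)$ is a simple $F[\PSL_2(q)]$-module. So over the prime field it is a sum of isomorphic simple modules. Every element has a nonzero fixed vector in $\mathfrak{sl}_2(F)$, hence in each summand. This proves (b) and (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{ico}]
Suppose that (iii) fails. By Propositions \ref{mult} and \ref{torelli}, $\mu=2$, $n$ is even, and $L=\PSL_2(q)$ with $q\ge5$ odd. Moreover, $\Gamma$ acts trivially on its chief factors inside $P$. Since $\Gamma$ is perfect, $P$ is central. So $\Gamma$ is a quotient of $\SL_2(q)^k$, and we may write $\psi=\psi_1\otimes\dots\otimes\psi_k$. We will use the character table of $\SL_2(q)$ \cite[\S38]{Dor}.

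The elements of $\SL_2(q)^k$ all of whose coordinates have order $4$ form one conjugacy class, which is invariant under all automorphisms. Let $\tau\in\Gamma$ be the image of such an element. Then $\tau^2$ is central in $\GG$, so $\tau^2=\pm1$ by Lemma \ref{homog}. Hence the image $\sigma$ of $\tau$ in $G$ is an involution.

{\sl Case 1: $\sigma$ has no fixed points.} A diagonal quaternion subgroup of order $8$ gives a four-group acting semiregularly on $\Omega$. So $4\mid n$, and $\psi(1)$ is odd. Characters of $\SL_2(q)$ of odd degree are trivial on the center, so $\Gamma=L^k$ and $\Gamma_0=1$.

The irreducible characters of $L$ of odd degree take the value $\pm1$ on involutions. So all conjugates of $\psi$ take the same value $\pm1$ on $\tau$, and Lemma \ref{inv}(c) gives $t=1$. Thus $\psi$ is rational and $\GG$-invariant, of odd degree $g$. By the Brauer--Speiser theorem it is afforded by a representation $M$ over $\Q$. Therefore
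$$V_\ell=M\otimes_\Q\Q_\ell^2,$$
where $\Gamma$ acts on the first factor and $b_\ell(\HH_\Gamma)$ on the second.

By \eqref{section}, $L$ is a section of $\GL_2(\F_\ell)$ for some odd $\ell$. Hence $q=5$ or $q=\ell$, and in either case $q$ is prime. The only nontrivial rational irreducible character of $L$ of odd degree is then the Steinberg character. As $\psi$ is faithful, all $\psi_i$ equal it, and $n=2(q^k+1)$.

By Lemma \ref{inv}(a), a Sylow $2$-subgroup of $\Gamma$ acts semiregularly. Let $w\ge4$ be the $2$-part of $|L|$. Then $w^k$ divides $2(q^k+1)$, whose $2$-part is at most $2w$. So $k=1$. If $q=5$ then $n=12$. The point stabilizers in $\Gamma\cong\A_5$ have odd order, so $\Gamma$ is transitive and (iii) holds. Thus $q\ge7$.

For each odd $\ell$, the image under $c$ of $\HH_\Gamma\cap\ker b_\ell$ is a normal subgroup of $\Gamma$ that preserves $T_\ell$. If it is trivial then $\Gamma$ is a quotient of $b_\ell(\HH_\Gamma)$, which forces $\ell=q$. So $\Gamma$ preserves $T_\ell$ for all $\ell\ne q$. Since $\Gamma_0=1$, it does not preserve $T_q$, and therefore $c|_{\HH_\Gamma}$ factors through $b_q$.

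In a suitable basis $b_q(\HH_\Gamma)\subset\GL_2(\Z_q)$, and its reduction contains $\SL_2(\F_q)$. Hence it contains $\SL_2(\Z_q)$ \cite[Ch. IV, \S3.4]{Ser}. So $T_q$ is stable under the operators $\bar s\otimes s$ with $s\in\SL_2(\Z_q)$. Here $s\mapsto\bar s$ is a surjection onto $\Gamma$, and it kills $-1$ and the principal congruence subgroup.

The $\Z_q$-span of the congruence subgroup contains $q\,\mathrm{Mat}_2(\Z_q)$. So the lattice $\Lambda=\mathrm{Mat}_2(\Z_q)T_q$ satisfies
$$q\Lambda\subset T_q\subset\Lambda.$$
It is stable under $\Gamma$, so both inclusions are strict. The Steinberg representation is absolutely irreducible modulo $q$. Hence every lattice stable under $\Gamma\times\SL_2(\Z_q)$ has the form $q^a\Lambda$. In particular, the dual of $\Lambda$ under the Weil pairing has this form.

Since $T_q$ is self-dual of rank $2q$, we get $(\Lambda:T_q)=q^{aq}$. Thus $a=1$, and $T_q/q\Lambda$ is a representation of $\SL_2(\F_q)$ of odd dimension $q$ in which $-1$ acts as $-1$. Its determinant is a nontrivial character of a perfect group, which is absurd.

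{\sl Case 2: $\sigma$ has a fixed point.} By Lemma \ref{inv}, $\tau^2=-1$ and $\sigma$ is free on $Q$. By \eqref{two}, $\sigma$ has exactly two fixed points. The degree $\psi(1)$ is even, so $g$ is even and $n\equiv2\pmod4$.

A real-valued irreducible character of $\SL_2(q)$ is quaternionic exactly when it is faithful \cite{Gow}. If all $\psi_i$ were real-valued then $\psi$ would be quaternionic, because $\tau^2=-1$. So some $\psi_i$ is not real-valued. Hence $q\equiv3\pmod4$ and $q\ge7$.

We claim that $E=1$. Otherwise take $z\in P$ with image $e\ne1$. By Lemma \ref{inv}(a), the orbits of $e$ are the orbits of $E$. The element $\tau z$ is conjugate to $\tau$, so each of $\sigma$ and $\sigma e$ fixes exactly two roots. Then the involution $\sigma$ has exactly two fixed points on $\RR_f/E$, which has odd cardinality. This is impossible.

So $H=L_1\times\dots\times L_k$ with $L_i\cong L$. Fix a root $\alpha$, and let $M_i$ be its stabilizer in $L_i$. The index of $M_i$ divides $n$, so $M_i$ contains an involution $s_i$. We may take $\sigma=(s_1,\dots,s_k)$; let $\beta$ be its second fixed point.

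Suppose that $M_i\ne L_i$, which is true for some $i$. The elements $s_j$ with $j\ne i$ fix the orbit $L_i\alpha$ pointwise. So $s_i$ has at most two fixed points on $L_i/M_i$. The number of these points is $(q+1)\iota/|M_i|$, where $\iota$ is the number of involutions in $M_i$. By Dickson's list, $M_i$ is cyclic of order dividing $(q+1)/2$, dihedral, $\A_4$, $\Sy_4$, $\A_5$ (with $q\ge11$), or a subfield group $\PSL_2(q_0)$. The corresponding values of $\iota/|M_i|$ are
$$1/|M_i|,\quad\text{at least }1/2,\quad1/4,\quad3/8,\quad1/4,\quad1/(q_0+1).$$
Therefore either $M_i$ is cyclic of order $(q+1)/2$, or $q=7$ and $M_i\cong\A_4$. In both cases there are exactly two fixed points, so $\beta\in L_i\alpha$.

The $H$-class of $\sigma$ is $G$-invariant, so $\sigma$ has a fixed point in every $H$-orbit. Hence $H$ is transitive, and the previous paragraph applies to every $i$.

Suppose that $k\ge2$, and write $\beta=u_1\alpha=u_2\alpha$ with $u_i\in L_i$. Then $M_1$ and $M_2$ fix $\beta$, so $u_i$ normalizes $M_i$. The normalizer is dihedral of order $q+1$ or is $\Sy_4$. It contains $M_i$ with index $2$, and it is the stabilizer of $\{\alpha,\beta\}$ in $L_i$. We may choose $u_i$ to be an involution; its centralizer in this normalizer has order $4$. The element $(u_1,u_2,s_3,\dots,s_k)$ is conjugate to $\sigma$ and fixes $\alpha$ and $\beta$. So the centralizer of $u_1$ in $L_1$ stabilizes $\{\alpha,\beta\}$. But it has order $q+1>4$, which is a contradiction.

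Thus $k=1$. The character $\psi$ is faithful and not real-valued, so $\psi(1)=(q+1)/2$ and $t=2$. Hence $n=2q+4$. On the other hand, $n=(L:M_1)$, so either $n=q(q-1)$, or $q=7$ and $n=14$. Both are incompatible with $n=2q+4$. This ends the proof.
\end{proof}

\section{Examples}\label{examples}

In the first three examples the hypotheses of Theorem \ref{main} hold, but $C_f$ and $C_h$ are isomorphic over $K_a$.

\begin{ex}
Let $p$ be an odd prime, $K=\Q$, $f=x^p-2$ and $h=x^p-1$ (cf. \cite{Z5}). The group $\Gal(f)$ is doubly transitive, so $J(C_f)$ is $K$-simple. The group $\Gal(f/K(\RR_h))$ has order $p$. This is case (i).
\end{ex}

\begin{ex}
Let $p$ be an odd prime and $K=\Q(a,b)$, where $a$ and $b$ are independent variables. Put
$$f=x^{2p}+ax^p+b,\qquad h=x^{2p}+2ax^p+4b.$$
Then $h(2^{1/p}x)=4f(x)$, and $\Gal(f/K(\RR_h))$ has order $p$. The roots of $f$ form two blocks of size $p$, and $J(C_f)_2$ is the direct sum of the spaces of even subsets of these blocks. The stabilizer of the blocks contains $(\Z/p\Z)^2$ and is doubly transitive on each block. So the two summands have no common composition factors, and each has endomorphism ring $\F_2$. Since $\Gal(f)$ interchanges them, $J(C_f)$ is $K$-simple by Remark \ref{simple}. This is case (ii).
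\end{ex}

\begin{ex}
Let the roots of $h\in\C[x]$ be the vertices of a regular tetrahedron, cube or icosahedron on the Riemann sphere, none of them at infinity. Let $\Phi$ be the finite group of automorphisms of $C_h$ that commute with $y\mapsto-y$. It is transitive on $\RR_h$. It acts irreducibly on the differentials of the first kind, because the symmetric powers of degrees $0$, $2$, $4$ of the standard representations of the respective binary polyhedral groups are irreducible.

Put $K=\C(z)$ and twist $C_h$ by a surjection $\Gal(K)\to\Phi$. By Tsen's theorem the twist has the form $C_f$, where $f$ is irreducible of degree $4$, $8$ or $12$ with Galois group $\A_4$, $\Sy_4$ or $\A_5$. Abelian $K$-subvarieties of $J(C_f)$ correspond to $\Phi$-invariant abelian subvarieties of $J(C_h)$, so $J(C_f)$ is $K$-simple. We obtain case (ii) for $n=4,8$ and case (iii) for $n=12$. In particular, the degree $12$ must be excluded in Corollary \ref{cor}(a) and (b).
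\end{ex}

The remaining examples concern the hypotheses.

\begin{ex}
The $K$-simplicity cannot be omitted. Let $K=\C(a,b)$, and let $v,w\in\C[x]$ be nonconstant. The polynomials $f=v(x)^3-a$ and $h=w(x)^3-b$ are irreducible and have linearly disjoint splitting fields. Their degrees are arbitrary multiples of $3$, and over $K_a$ both curves cover the elliptic curve $y^2=x^3-1$.

Nor can the irreducibility be omitted. Take $K=\Q$, $f=x(x^p-2)$ and $h=x^p-1$, where $p$ is an odd prime. Then $n=p+1$, the jacobian $J(C_f)$ is $K$-simple, and the two curves are isomorphic over $K_a$.
\end{ex}

\begin{ex}
In Theorem \ref{mainY}(b) the degree need not be prime. Let $q$ be a power of an odd prime $p$, and put
$$K=\bar\F_p(a,b),\qquad f=x^q-ax-b,\qquad h=x^q-x.$$
Then $\Gal(f)=\AGL_1(\F_q)$ is doubly transitive, $h$ splits over $K$, and $C_f$ is isomorphic to $C_h$ over $K_a$.
\end{ex}

\end{document}
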